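\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}[1]{\mathbb E\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb P\left[#1\right]}
\newcommand{\bigo}[1]{O\left(#1\right)}
\newcommand{\mc}[1]{\mathcal{#1}}
\allowdisplaybreaks

\begin{document}
\title{A Short Proof of the Second-Order Achievability Bound for
Variable-Length Sparse Feedback Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the achievability bound of
Yavas, Kostina, and Effros for variable-length stop-feedback codes with a
fixed number of decoding times over a discrete memoryless channel. The theorem
is recovered in full, including its nested-logarithm second-order term, its
remainder term, and its equations for the decoding times. The original proof
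relies on the Cram\'er--Petrov moderate deviations expansion, an optional
stopping argument, and a lemma for inverting asymptotic equations. The new
proof needs none of these. Its one analytic ingredient is a tail inequality
obtained by replacing the exponential function in the Chernoff bound with the
logistic function. The inequality follows from Taylor's theorem and one
elementary integral, and a single application of it controls both the average
decoding time and the error probability.
\end{abstract}

\section{Introduction}
Feedback leaves the capacity of a discrete memoryless point-to-point channel
(DM-PPC) unchanged \cite{shannon1956}, but it lets the receiver end a
transmission as soon as the message is clear. In a variable-length
stop-feedback (VLSF) code, the feedback serves only this purpose. The code is
called sparse if the receiver may stop at only a few times, fixed in advance.

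\subsection{Literature Review on Sparse Stop-Feedback Codes}
In \cite{ppv2011}, Polyanskiy \emph{et al.} analyze VLSF codes that may stop
after any channel use. They combine an information density threshold rule with
a randomized stop at time zero, and they obtain the first-order term
$\frac{NC}{1-\epsilon}$, where $C$ is the capacity, $N$ is the average
decoding time, and $\epsilon$ is the error probability. For finitely many
decoding times, Vakilinia \emph{et al.} \cite{vakilinia2016}, Yang \emph{et
al.} \cite{yang2022}, and Sun \emph{et al.} \cite{sun2026} develop numerical
methods for choosing those times.

The asymptotic theory for a fixed number $L\geq 2$ of decoding times is due to
Yavas, Kostina, and Effros \cite{yke}. Their main theorem \cite[Th.~2]{yke}
shows that a message set of size $M$ is achievable with
\begin{align}
\log M \geq \frac{NC}{1-\epsilon}
-\sqrt{N\log_{(L-1)}(N)\frac{V}{1-\epsilon}}
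+\bigo{\sqrt{\frac{N}{\log_{(L-1)}(N)}}}, \label{eq:intro}
\end{align}
where $V$ is the channel dispersion and $\log_{(j)}$ is the logarithm iterated
$j$ times. To our knowledge, theirs is the only earlier proof of
\eqref{eq:intro}.

The difficulty in \eqref{eq:intro} lies in a tail estimate. One must show that
a sum of $k$ independent terms deviates from its mean by $z$ standard
deviations with probability $O(e^{-z^2/2}/z)$, for $z$ as large as
$\sqrt{\log k}$. The Chernoff bound lacks the factor $1/z$, and the
Berry--Esseen theorem has an additive error of order $1/\sqrt{k}$.
Substituting either into the analysis leaves a remainder $O(\sqrt N)$, which is
too large. In \cite{yke}, the estimate is taken from the Cram\'er--Petrov
expansion \cite[Ch.~8]{petrov1975}, whose proof combines an exponential change
of measure, a saddlepoint expansion, and the Berry--Esseen theorem.

Inequalities that restore the factor $1/z$ are also well known for bounded
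summands. Talagrand \cite{talagrand1995} proves such bounds, and Bentkus
\cite{bentkus2004} and Pinelis \cite{pinelis2014} obtain them using test
functions other than the exponential. Our argument uses Lindeberg's method of
replacing the summands by Gaussians one at a time \cite{lindeberg1922}.
Eichelsbacher and L\"owe \cite{eichelsbacher} apply that method to exponential
test functions and obtain moderate deviations on the logarithmic scale. The
closest technique to ours appears in the work of Ford \emph{et al.}
\cite{ford} on prime number races, where the replacement error is made relative
by using a test function that bounds its own derivatives.

\subsection{Contributions of This Work}
We prove \cite[Th.~2]{yke} from first principles; no cited result is used in
the proof. The simplification has three parts.
\begin{enumerate}
\item We prove the tail estimate directly (Lemma~\ref{lem:tail}). The logistic
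function bounds its own third derivative, so Lindeberg's method applies to it
with a relative error. Its Gaussian expectation is bounded by the integral of a
hyperbolic secant, which supplies the factor $1/z$.
\item We use the first nonzero decoding time as the free parameter and define
the later times as integer first-passage times. No equation has to be solved
asymptotically. The error probability and the average decoding time then follow
from the same cancellation.
\item We bound the probability of decoding a wrong message by Markov's
inequality and a union bound over the decoding times. This loses a factor
$L-1$, which does not affect \eqref{eq:intro}, and it removes the martingale
argument.
\end{enumerate}
Table~\ref{tab:compare} compares the two proofs. The code is not new. The
threshold rule and the stop at time zero come from \cite{shannon1957,ppv2011},
and the nested-logarithm spacing of the decoding times, which is part of the
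statement being proved, comes from \cite{yke}.

\begin{table}[t]
\renewcommand{\arraystretch}{1.4}
\caption{The ingredients of the two proofs of \eqref{eq:intro}}
\label{tab:compare}
\centering
\begin{tabular}{|l|l|l|}
\hline
\textbf{Step} & \textbf{Proof in \cite{yke}} & \textbf{This paper}\\ \hline
Tail of the information density & Cram\'er--Petrov expansion (cited)
 & Logistic test function (proved here)\\ \hline
Wrong codewords & Sequential tests, optional stopping
 & Markov's inequality\\ \hline
Gaps between decoding times & Asymptotic root-finding lemma
 & A bound on one derivative\\ \hline
Meeting the constraint $N$ & Two further asymptotic inversions
 & An explicit choice of $n_2$\\ \hline
\end{tabular}
\end{table}

Section~\ref{sec:prelim} fixes the notation, Section~\ref{sec:PPC} states the
results, and Section~\ref{sec:conclusion} concludes. The complete proofs are in
Appendices~\ref{app:nonasy} and~\ref{app:main}.

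\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
We write $[M]\triangleq\{1,\dots,M\}$ and $x^k\triangleq(x_1,\dots,x_k)$.
Logarithms are natural. We set $\log_{(0)}(x)\triangleq x$ and
$\log_{(j)}(x)\triangleq\log\log_{(j-1)}(x)$ for $j\geq1$ and $x$ large enough.
The standard Gaussian density is $\phi$. The constants in $O(\cdot)$ and the
meaning of ``large'' depend only on the channel, $L$, and $\epsilon$.

\subsection{Discrete Memoryless Channel and Information Density}
Let $P_{Y|X}$ be a DM-PPC with finite alphabets $\mc X$ and $\mc Y$. An input
distribution $P_X$ induces an output distribution $P_Y$; we discard outputs with
$P_Y(y)=0$. The information density is
\begin{align}
\imath(x^k;y^k)\triangleq\sum_{i=1}^k\imath(x_i;y_i),\qquad
\imath(x;y)\triangleq\log\frac{P_{Y|X}(y|x)}{P_Y(y)},
\end{align}
with $\log 0=-\infty$. For $(X,Y)\sim P_XP_{Y|X}$, the capacity $C$ is the
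largest value of $\E{\imath(X;Y)}$, and the dispersion $V$ is the smallest
variance of $\imath(X;Y)$ among the inputs that achieve $C$. From here on, $P_X$
attains both $C$ and $V$, and $(X_1,Y_1),(X_2,Y_2),\dots$ are independent and
identically distributed (i.i.d.) according to $P_XP_{Y|X}$. If $C=0$, then
$\imath(X;Y)=0$ almost surely; hence $V>0$ implies $C>0$.

\section{VLSF Codes for the DM-PPC}\label{sec:PPC}
\subsection{VLSF Codes with $L$ Decoding Times}
We work in the model of \cite[Def.~1]{yke}.
\begin{definition}
An $(N,L,M,\epsilon)$-VLSF code consists of
\begin{enumerate}
\item integer decoding times $0\leq n_1<\dots<n_L$;
\item a finitely valued random variable $U$, known at both ends and independent
of the message $W$, which is uniform on $[M]$;
\item a codeword in $\mc X^{n_L}$ for each value of $(U,W)$;
\item a stopping time $\tau\in\{n_1,\dots,n_L\}$ with respect to $U$ and the
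channel outputs, satisfying $\E{\tau}\leq N$; and
\item an estimate $\hat W$, computed from $U$ and the first $\tau$ outputs,
satisfying $\mathbb P[\hat W\neq W]\leq\epsilon$.
\end{enumerate}
The largest $M$ for which such a code exists is $M^*(N,L,\epsilon)$.
\end{definition}

\subsection{Related Work}
For $L=1$ and $\epsilon<1/2$, the fundamental limit is
$\log M^*=NC-\sqrt{NV}Q^{-1}(\epsilon)+O(\log N)$, where $Q$ is the Gaussian
tail function \cite{ppv2010}. When every decoding time is available, $\log M^*$
lies between $\frac{NC}{1-\epsilon}-\log N+O(1)$ and
$\frac{NC}{1-\epsilon}+O(1)$ \cite{ppv2011}. Yavas \cite{yavas2026} improves the
upper bound by a term of order $\log N$ for channels whose conditional output
distributions share a common support. These upper bounds also hold for finite
$L$, where they do not match \eqref{eq:intro}.

\subsection{Achievability Bounds}
We begin with a non-asymptotic bound. It is a weakened form of
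\cite[Th.~1]{yke} with the stop at time zero built in.

\begin{theorem}\label{thm:nonasy}
Let $\epsilon\in(0,1)$ and $\gamma\in\mathbb R$, and let $M\geq1$, $L\geq2$, and
$0=n_1<n_2<\dots<n_L$ be integers. Put
$p_\ell\triangleq\Prob{\imath(X^{n_\ell};Y^{n_\ell})<\gamma}$ and
\begin{align}
\delta\triangleq p_L+(L-1)(M-1)e^{-\gamma},\qquad
T\triangleq n_2+\sum_{\ell=2}^{L-1}(n_{\ell+1}-n_\ell)\,p_\ell.
\label{eq:deltaT}
\end{align}
An $(N,L,M,\epsilon)$-VLSF code with these decoding times exists whenever
\begin{align}
\delta\leq\epsilon\qquad\text{and}\qquad
\frac{T}{1-\delta}\leq\frac{N}{1-\epsilon}. \label{eq:cond}
\end{align}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:nonasy}.
\end{IEEEproof}

The next theorem is the main theorem of \cite{yke}.

\begin{theorem}[Yavas, Kostina, and Effros {\cite[Th.~2]{yke}}]\label{thm:main}
Consider a DM-PPC with $V>0$, an integer $L\geq2$, and $\epsilon\in(0,1)$. For
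all large $N$, there is an $(N,L,M,\epsilon)$-VLSF code such that
\begin{align}
\log M^*(N,L,\epsilon)\geq\log M\geq\frac{NC}{1-\epsilon}
-\sqrt{N\log_{(L-1)}(N)\frac{V}{1-\epsilon}}
+\bigo{\sqrt{\frac{N}{\log_{(L-1)}(N)}}}, \label{eq:main}
\end{align}
and whose decoding times satisfy $n_1=0$ and
\begin{align}
\log M=n_\ell C-\sqrt{n_\ell\log_{(L-\ell+1)}(n_\ell)V}-\log n_\ell+O(1),
\qquad 2\leq\ell\leq L. \label{eq:times}
\end{align}
\end{theorem}
\begin{IEEEproof}[Proof sketch]
Let $n=n_2$. We place $n_\ell$ so that the threshold $\gamma$ is $z_\ell$
standard deviations below the mean information density, where
$z_{\ell+1}=e^{z_\ell^2/2}$ and $z_{L+1}=\sqrt n$. Lemma~\ref{lem:tail} gives
$p_\ell=O(1/(z_\ell z_{\ell+1}))$. Failing to stop at $n_\ell<n_L$ costs
$O(\sqrt n\,z_{\ell+1})$ further channel uses. Failing at $n_L$ causes an error,
which in \eqref{eq:cond} costs about $n=\sqrt n\,z_{L+1}$ channel uses. In every
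case $z_{\ell+1}$ cancels, and the expected cost is $O(\sqrt n/z_2)$. This is the
remainder in \eqref{eq:main}. Appendix~\ref{app:main} gives the full proof.
\end{IEEEproof}

As in \cite{yke}, the equations \eqref{eq:times} describe the code that is
constructed. They do not characterize all codes meeting \eqref{eq:main}, since
a delay of $\lfloor N^{1/4}\rfloor$ idle symbols is absorbed by the remainder in
\eqref{eq:main} but violates \eqref{eq:times}.

\section{Conclusions}\label{sec:conclusion}
The second-order achievability bound for sparse VLSF codes follows from
Markov's inequality, Taylor's theorem, and the identity
$z_{\ell+1}=e^{z_\ell^2/2}$. The full Cram\'er--Petrov expansion is not needed:
an upper bound that is correct to within a constant factor suffices, and the
logistic function provides one under the same moment condition. We do not
revisit the other results of \cite{yke}, which include extensions to further
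channel models, a converse for evenly spaced decoding times, and the optimality
of \eqref{eq:times} within the threshold construction. Theorem~\ref{thm:main}
depends on none of them.

\appendices
\section{Proof of Theorem~\ref{thm:nonasy}}\label{app:nonasy}
Let $U$ consist of $M$ codewords $X^{n_L}(1),\dots,X^{n_L}(M)$ with i.i.d.\
$P_X$ entries and an independent coin that shows heads with probability
$q\triangleq\frac{1-\epsilon}{1-\delta}\leq1$. On tails, the decoder stops at
time $0$ and outputs message $1$. On heads, it stops at the first $n_\ell$,
$\ell\geq2$, at which some message $m$ \emph{passes}, meaning that
$\imath(X^{n_\ell}(m);Y^{n_\ell})\geq\gamma$, and it outputs the smallest such
$m$. If no message ever passes, it stops at $n_L$ and outputs message $1$.

Condition on heads and on the value of $W$. Since feedback does not alter the
codeword, we may regard the decoder's observation as a prefix of the response
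$Y^{n_L}$ to the whole codeword. The true message fails to pass at $n_\ell$
with probability $p_\ell$. Any other codeword is independent of $Y^{n_L}$, so
\begin{align}
\E{e^{\imath(X^{n_\ell}(m);Y^{n_\ell})}}
=\Big(\sum_{x,y}P_X(x)P_{Y|X}(y|x)\Big)^{n_\ell}=1,\qquad m\neq W.
\end{align}
By Markov's inequality, such a message passes at $n_\ell$ with probability at
most $e^{-\gamma}$.

Decoding is correct if the true message passes at $n_L$ and no other message
passes at any of $n_2,\dots,n_L$. By the union bound, this has probability at
least $1-\delta$. The transmission continues beyond $n_\ell$ only if the true
message fails at $n_\ell$, so the mean of $\tau$ is at most $T$. Averaging over
the coin gives $\mathbb P[\hat W=W]\geq q(1-\delta)=1-\epsilon$ and
$\E\tau\leq qT\leq N$. \hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
We prove the tail inequality, choose the code parameters as functions of an
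integer $n$, evaluate \eqref{eq:deltaT}, and finally choose $n$.

\subsection{Supporting Lemma}
\begin{lemma}\label{lem:tail}
Let $Z,Z_1,\dots,Z_k$ be i.i.d.\ with mean $0$ and variance $1$, and let $G$ be
standard Gaussian. Suppose that
$B\triangleq\E{|Z|^3e^{\theta|Z|}}+\E{|G|^3e^{\theta|G|}}$ is finite for some
$\theta>0$. Then, for $0<z\leq\theta\sqrt k/2$,
\begin{align}
\Prob{\sum_{i=1}^kZ_i\geq z\sqrt k}
\leq\frac{\pi\phi(z)}{z}\exp\left\{\frac{8Bz^3}{3\sqrt k}\right\}.
\label{eq:tail}
\end{align}
\end{lemma}
\begin{IEEEproof}
Let $h(x)\triangleq1/(1+e^{-x})$ and $t\triangleq2z/\sqrt k\leq\theta$. From
$h'=h(1-h)\in(0,\frac14]$, we get $0<(\log h)'<1$ and $h'''=h'(1-6h')$.
Therefore
\begin{align}
|h'''(x+y)|\leq h(x+y)\leq e^{|y|}h(x)\qquad\text{for all }x,y\in\mathbb R.
\label{eq:self}
\end{align}
Expand $h(x+tZ)$ and $h(x+tG)$ to second order around $x$. The Taylor
polynomials have equal means, and \eqref{eq:self} bounds the remainders. Hence
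\begin{align}
\E{h(x+tZ)}\leq\E{h(x+tG)}+\frac{Bt^3}{6}h(x)
\leq\Big(1+\frac{Bt^3}{3}\Big)\E{h(x+tG)}, \label{eq:swap}
\end{align}
where the last step uses $\E{h(x+tG)}\geq h(x)\,\Prob{G\geq0}=h(x)/2$.

We now replace $Z_1,\dots,Z_k$ one at a time by independent standard Gaussians,
each time applying \eqref{eq:swap} conditionally on the other summands. After
$k$ steps, $t\sum_iZ_i$ has become a copy of $2zG$. Since $h\geq\frac12$ on
$[0,\infty)$, we obtain
\begin{align}
\frac12\,\Prob{\sum_{i=1}^kZ_i\geq z\sqrt k}
\leq\E{h\Big(t\sum_{i=1}^kZ_i-2z^2\Big)}
\leq e^{kBt^3/3}\,\E{h\big(2z(G-z)\big)}. \label{eq:swapall}
\end{align}
Finally, $\phi(z+u)\leq\phi(z)e^{-zu}$ for all real $u$, so
\begin{align}
\E{h\big(2z(G-z)\big)}=\int_{-\infty}^{\infty}h(2zu)\,\phi(z+u)\,\mathrm du
\leq\phi(z)\int_{-\infty}^{\infty}\frac{\mathrm du}{e^{zu}+e^{-zu}}
=\frac{\pi\phi(z)}{2z}. \label{eq:sech}
\end{align}
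Combining \eqref{eq:swapall} and \eqref{eq:sech} with $kt^3=8z^3/\sqrt k$ gives
\eqref{eq:tail}.
\end{IEEEproof}

\subsection{Choosing the Threshold and the Decoding Times}
Define $z_\ell(x)\triangleq\sqrt{\log_{(L-\ell+1)}(x)}$ for
$2\leq\ell\leq L+1$, so that $z_L(x)=\sqrt{\log x}$ and $z_{L+1}(x)=\sqrt x$.
These functions increase to infinity. For $2\leq\ell\leq L$ and large $x$,
\begin{align}
z_{\ell+1}(x)=e^{z_\ell(x)^2/2}\geq z_\ell(x)+1,\qquad
0<\frac{\mathrm d}{\mathrm dx}z_\ell(x)^2\leq\frac1x. \label{eq:z}
\end{align}
For the same $\ell$, put
\begin{align}
F_\ell(x)\triangleq xC-\sqrt{xV}\,z_\ell(x),\qquad
r(x)\triangleq\frac{\sqrt x}{z_2(x)}.
\end{align}
By the derivative bound in \eqref{eq:z}, for large $x$ the function $r$ is
increasing and $0\leq C-F_\ell'(x)\leq z_\ell(x)\sqrt{V/x}$. In particular,
$C/2\leq F_\ell'(x)\leq C$.

Given a large integer $n$, we set $n_1\triangleq0$ and
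\begin{align}
\gamma\triangleq F_2(n),\qquad
M\triangleq\left\lceil\frac{e^\gamma}{n}\right\rceil,\qquad
n_\ell\triangleq\min\{k\in\mathbb Z\colon k\geq n,\ F_\ell(k)\geq\gamma\},
\quad 2\leq\ell\leq L. \label{eq:params}
\end{align}
Thus $n_2=n$. The function $F_\ell$ starts at $n$ with a deficit
$0\leq\gamma-F_\ell(n)\leq\sqrt{nV}z_\ell(n)$, and it gains between $C/2$ and
$C$ in each unit step. Therefore
\begin{align}
\gamma\leq F_\ell(n_\ell)\leq\gamma+C,\qquad
0\leq n_\ell-n=\bigo{\sqrt n\,z_\ell(n)}. \label{eq:passage}
\end{align}
The times are strictly increasing. Indeed, for $2\leq\ell<L$, \eqref{eq:z} and
\eqref{eq:passage} give $F_{\ell+1}(n_\ell)\leq\gamma+C-\sqrt{nV}<\gamma$, and
$F_{\ell+1}$ is increasing, so $n_{\ell+1}>n_\ell$. Moreover, \eqref{eq:passage}
gives $n_\ell/n\to1$ and
\begin{align}
\log M=\gamma-\log n+O(1)=F_\ell(n_\ell)-\log n_\ell+O(1),
\end{align}
which is \eqref{eq:times}.

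\subsection{Evaluating the Bound in Theorem~\ref{thm:nonasy}}
The variables $Z_i\triangleq(C-\imath(X_i;Y_i))/\sqrt V$ are bounded and have
mean $0$ and variance $1$. Since $\gamma\leq F_\ell(n_\ell)$, the event defining
$p_\ell$ implies $\sum_{i=1}^{n_\ell}Z_i\geq z_\ell(n_\ell)\sqrt{n_\ell}$. We apply
Lemma~\ref{lem:tail} with $\theta=1$, $k=n_\ell$, and $z=z_\ell(n_\ell)$. Because
$z\leq\sqrt{\log k}$, the lemma applies and the exponential factor in
\eqref{eq:tail} is bounded. Using \eqref{eq:z} and $n_\ell\geq n$, we get
\begin{align}
p_\ell=\bigo{\frac{1}{z_\ell(n_\ell)\,z_{\ell+1}(n_\ell)}}
=\bigo{\frac{1}{z_2(n)\,z_{\ell+1}(n)}},\qquad 2\leq\ell\leq L.
\end{align}
Equivalently,
\begin{align}
\sqrt n\,z_{\ell+1}(n)\,p_\ell=O(r(n)),\qquad 2\leq\ell\leq L. \label{eq:cancel}
\end{align}
For $\ell<L$, \eqref{eq:passage} gives
$n_{\ell+1}-n_\ell=O(\sqrt n\,z_{\ell+1}(n))$, so \eqref{eq:cancel} shows that
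$T=n+O(r(n))$. For $\ell=L$, \eqref{eq:cancel} reads $np_L=O(r(n))$; together
with $(M-1)e^{-\gamma}\leq1/n$, this shows that $\delta=O(r(n)/n)=o(1)$. Hence
there is a constant $D>0$ such that, for all large $n$,
\begin{align}
\delta\leq\epsilon\qquad\text{and}\qquad
\frac{T}{1-\delta}\leq n+D\,r(n). \label{eq:cost}
\end{align}

\subsection{Choosing $n$}
Let $N'\triangleq\frac{N}{1-\epsilon}$ and
$n\triangleq\lfloor N'-D\,r(N')\rfloor$, which tends to infinity with $N$. Since
$n\leq N'$ and $r$ is increasing, $n+D\,r(n)\leq N'$. Thus \eqref{eq:cost} implies
\eqref{eq:cond}, and Theorem~\ref{thm:nonasy} provides an
$(N,L,M,\epsilon)$-VLSF code with the parameters \eqref{eq:params}. Its size
satisfies
\begin{align}
\log M\geq nC-\sqrt{nV}\,z_2(n)-\log n
\geq N'C-\sqrt{N'V}\,z_2(N')-O(r(N')). \label{eq:almost}
\end{align}
The derivative bound in \eqref{eq:z} gives
$0\leq z_2(N')^2-z_2(N)^2\leq\log\frac1{1-\epsilon}$. It follows that
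$z_2(N')=z_2(N)+O(1/z_2(N))$ and $r(N')=O(r(N))$. Substituting these into
\eqref{eq:almost} yields
\begin{align}
\log M\geq\frac{NC}{1-\epsilon}-\sqrt{\frac{NV}{1-\epsilon}}\,z_2(N)-O(r(N)),
\end{align}
which is \eqref{eq:main}. \hfill\IEEEQED

\begin{thebibliography}{99}
\bibitem{shannon1956}
C.~E. Shannon, ``The zero error capacity of a noisy channel,'' \emph{IRE Trans.
Inf. Theory}, vol.~2, no.~3, pp. 8--19, 1956.

\bibitem{ppv2011}
Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Feedback in the non-asymptotic
regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~8, pp. 4903--4925, 2011.

\bibitem{vakilinia2016}
K.~Vakilinia, S.~V.~S. Ranganathan, D.~Divsalar, and R.~D. Wesel, ``Optimizing
transmission lengths for limited feedback with nonbinary LDPC examples,''
\emph{IEEE Trans. Commun.}, vol.~64, no.~6, pp. 2245--2257, 2016.

\bibitem{yang2022}
H.~Yang, R.~C. Yavas, V.~Kostina, and R.~D. Wesel, ``Variable-length
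stop-feedback codes with finite optimal decoding times for BI-AWGN channels,''
in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2022, pp. 2327--2332.

\bibitem{sun2026}
G.~Sun, S.~M. Perlaza, P.~Mary, and J.-M. Gorce, ``Optimization of sparse VLSF
codes for short-packet transmission via saddlepoint methods,''
arXiv:2604.16049, 2026.

\bibitem{yke}
R.~C. Yavas, V.~Kostina, and M.~Effros, ``Variable-length sparse feedback codes
for point-to-point, multiple access, and random access channels,'' \emph{IEEE
Trans. Inf. Theory}, vol.~70, no.~4, pp. 2367--2394, 2024, arXiv:2103.09373.

\bibitem{petrov1975}
V.~V. Petrov, \emph{Sums of Independent Random Variables}. Berlin: Springer,
1975.

\bibitem{talagrand1995}
M.~Talagrand, ``The missing factor in Hoeffding's inequalities,'' \emph{Ann.
Inst. H. Poincar\'e Probab. Statist.}, vol.~31, pp. 689--702, 1995.

\bibitem{bentkus2004}
V.~Bentkus, ``On Hoeffding's inequalities,'' \emph{Ann. Probab.}, vol.~32,
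no.~2, pp. 1650--1673, 2004.

\bibitem{pinelis2014}
I.~Pinelis, ``On the Bennett--Hoeffding inequality,'' \emph{Ann. Inst. H.
Poincar\'e Probab. Statist.}, vol.~50, no.~1, pp. 15--27, 2014.

\bibitem{lindeberg1922}
J.~W. Lindeberg, ``Eine neue Herleitung des Exponentialgesetzes in der
Wahrscheinlichkeitsrechnung,'' \emph{Math. Z.}, vol.~15, pp. 211--225, 1922.

\bibitem{eichelsbacher}
P.~Eichelsbacher and M.~L\"owe, ``Lindeberg's method for moderate deviations and
random summation,'' arXiv:1705.03837, 2017.

\bibitem{ford}
K.~Ford, A.~J. Harper, and Y.~Lamzouri, ``Extreme biases in prime number races
with many contestants,'' arXiv:1711.08539, 2017.

\bibitem{shannon1957}
C.~E. Shannon, ``Certain results in coding theory for noisy channels,''
\emph{Inf. Control}, vol.~1, no.~1, pp. 6--25, 1957.

\bibitem{ppv2010}
Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in the finite
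blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~5,
pp. 2307--2359, 2010.

\bibitem{yavas2026}
R.~C. Yavas, ``A tight second-order converse bound for variable-length feedback
codes,'' arXiv:2609.11368, 2026.
\end{thebibliography}
\end{document}
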